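\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\clique}{\textsf{Clique}}
\newcommand{\bclique}{\textsf{Byzantine Clique}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inl}{\mathrm{in}}
\newcommand{\outl}{\mathrm{out}}

\title{Computing in a Byzantine Congested Clique\\ with Polylogarithmic Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the \textsf{Congested Clique} under an adaptive, computationally unbounded adversary that crashes $\alpha n$ of the $n$ nodes and takes Byzantine control of $\beta n$ more. The known general compilers for node faults handle only crashes, and they are quadratic in the round complexity $T$ of the simulated algorithm.

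Our main result is that, over private channels, \emph{every} $T$-round algorithm can be simulated with high probability in $O(T\log^2 n+\log^3 n)$ rounds, for all constants with $\alpha+3\beta<1$. The algorithm may use any amount of memory and local computation. As in the faulty model of Censor-Hillel and Soto, the first $O(1)$ rounds are free of faults. We need no computational assumption, broadcast channel or erasure of memory.

As an application, the known round complexities of fast matrix multiplication and of shortest paths are preserved up to polylogarithmic factors when $99\%$ of the nodes crash, or when $33\%$ of them are Byzantine.
\end{abstract}

\tableofcontents

\section{Introduction}

Algorithms for the \textsf{Congested Clique} model (henceforth \clique) \cite{LPPP05} are usually designed for a network in which nothing goes wrong. The model has $n$ nodes, every pair exchanges $O(\log n)$ bits per round, and local computation is free. Censor-Hillel and Soto \cite{CS25} introduced compilers that protect such algorithms when a constant fraction of the nodes crash, with the strict requirement that no input or output is lost. They obtained a logarithmic overhead for suitably structured algorithms, such as semi-ring matrix multiplication, and they raised the problem of Byzantine faults. This leads to the following question.

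\begin{center}
\emph{Can every \clique{} algorithm withstand a linear number of faulty nodes,\\ even Byzantine ones, at a polylogarithmic cost?}
\end{center}

We show that it can, if the nodes have private randomness and private channels.

\paragraph{Background.}
For crashes, Censor-Hillel, Fischer, Gelles and Soto \cite{CFGS25} simulate any $T$-round algorithm in $T^2n^{o(1)}$ rounds. The best general bound that we know of is $O(T^2\log n+T\log^2 n)$, due to Fischer and Gelles \cite{FG26}, who also obtain $O(T\log^2 n)$ if every node has only $O(n\log n)$ bits of state. Since all inputs can be learned in $O(n)$ rounds, the general bounds give nothing once $T\ge\sqrt n$.

There are two obstacles. The first is \emph{memory}. The state of a node can grow to $\Theta(Tn)$ words, so a substitute for a failed node needs $\Theta(T)$ rounds to download it. An adversary that fails one substitute per simulated round thus causes a quadratic delay. The second is \emph{trust}. A Byzantine node can lie about the result of a local computation. This computation is arbitrary, so we cannot afford to run it gate by gate on coded data. Repeating it on a few known nodes does not help either, because an adaptive adversary can corrupt all of them.

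\subsection{Our Contribution}

We work in the $(\alpha,\beta)$-\bclique{} model, defined in Section~\ref{sec:model}. After some \emph{quiet rounds} without faults, the adversary may crash $\alpha n$ nodes and corrupt $\beta n$ nodes, at times of its choice. It knows all inputs, and it learns the entire history of every node that it corrupts. Following \cite{CS25}, the output of every node, faulty or not, must end up stored in the network, and the \emph{decodability} is the number of rounds needed to fetch it.

\begin{restatable}[Simulating any \clique{} algorithm]{theorem}{ThmMain}\label{thm:main}
Let $\alpha,\beta\ge0$ be constants with $\alpha+3\beta<1$, and let $\mathcal A$ be a deterministic $T$-round \clique{} algorithm. There is a randomized $(\alpha,\beta)$-\bclique{} algorithm that, with high probability, computes the outputs of $\mathcal A$ with $O(1)$ quiet rounds, a round complexity of
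\[
O\bigl(\min\{\,T\log^2 n+\log^3 n,\ n\,\}\bigr),
\]
and $O(1)$-decodability.
\end{restatable}

To our knowledge, this is the first compiler with polylogarithmic overhead for arbitrary \clique{} algorithms and linearly many adaptive Byzantine nodes. It uses $\mathcal A$ as a black box, so existing algorithms carry over without being redesigned.

\begin{restatable}[Matrix multiplication and distances]{corollary}{CorApps}\label{cor:apps}
If $\alpha+3\beta<1$, the following can be solved with high probability in the $(\alpha,\beta)$-\bclique, with $O(1)$ quiet rounds and $O(1)$-decodability: ring matrix multiplication in $O(n^{1-2/\omega+\delta})$ rounds for any constant $\delta>0$; semi-ring matrix multiplication and weighted all-pairs shortest paths in $\tilde O(n^{1/3})$ rounds; and weighted undirected single-source shortest paths in $\tilde O(n^{1/6})$ rounds.
\end{restatable}

Here $\omega$ is the matrix multiplication exponent, ring and semi-ring elements have $O(\log n)$ bits, and weights are polynomially bounded non-negative integers.

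\medskip\noindent\textbf{A remark on the adversary.}
The compilers of \cite{CS25,CFGS25,FG26} are deterministic, so their adversary may see everything. Ours cannot read the memory of uncorrupted nodes or the messages between them. This is the standard setting of information-theoretic multiparty computation \cite{BGW88}, and our method depends on it. Theorem~\ref{thm:main} therefore does not improve the deterministic bounds for crashes.

\medskip\noindent\textbf{A remark on the setup.}
We use the quiet rounds only to encode the inputs and to share some random coins. Their number does not depend on $T$. The condition $\alpha+3\beta<1$ is the classical one for agreement with mixed faults \cite{PSL80,GP92}. Since quiet rounds allow a setup, we do not claim that it is necessary here.

\medskip\noindent\textbf{Randomized algorithms.}
There are $2^{O(n^2\log n)}$ inputs. By Newman's argument \cite{New91}, a randomized algorithm for a problem can thus be made to use only $O(\log n)$ shared random bits, while adding $1/\mathrm{poly}(n)$ to its error. These bits can be drawn in the quiet rounds and treated as input, so Theorem~\ref{thm:main} covers such algorithms too.

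\subsection{Technical Overview}

Every simulated node gets $k=O(\log n)$ \emph{replicas}, chosen by $k$ random permutations of the physical nodes. A replica keeps its role for the entire execution, so no state is ever recovered. The messages of a simulated node are decided by a vote among its replicas, so no local computation is ever verified. If the faults are independent of the permutations, this removes both obstacles. Our task is to make an \emph{adaptive} adversary no better than that, although the replicas communicate for $T$ rounds at nearly the full capacity of the network.

To this end, the permutations exist only in secret-shared form, as the switch settings of $k$ sorting networks. Inboxes travel through the networks to the replicas, and outboxes travel back, always secret-shared. A node learns whom it simulates, but not who the other replicas are. Corrupting it therefore does not help to find them.

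The difficulty is bandwidth. In each simulated round, all nodes must verifiably encode $\tilde O(n)$ words each, and the total budget is $\tilde O(n^2)$ words. Letting every node check every codeword costs $n^3$. Giving each codeword a small committee of checkers fails as well: some committees get corrupted, and the few malformed codewords that they admit spoil everything with which they are later mixed.

Our solution, in Section~\ref{sec:checkpoint}, is a binary tree of committees. A vertex of height $h$ is responsible for the codewords of $2^h$ nodes and has $O(2^h\log n)$ committee members, so all heights cost the same. Each committee either repairs its codewords or replaces them by zero. The root committee is too large to be corrupted, so the result is always well formed. The adversary can still tamper with the data of a few honest nodes. Crucially, these lie in a small set that depends monotonically on the set of faulty nodes. The victims thus cannot vary from round to round, and we simply count them as corrupted.

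The tree reveals the data that it handles. In Section~\ref{sec:registers} we obtain verifiable \emph{secret} sharing by passing only masked test values through it. All resulting disputes are settled in parallel by a random matching procedure. Section~\ref{sec:main} then gives the compiler and proves that the replicas stay hidden.

\subsection{Additional Related Work}

General \clique{} compilers for Byzantine \emph{edges} appear in \cite{FP25}, where local computation remains reliable. Coded computation \cite{Spi96} and general multiparty computation \cite{BGW88,DIK10,AAPP23} tolerate faulty processors, but their cost grows with the size of the computation, which a \clique{} algorithm does not bound. Multiparty protocols also have additive costs, such as $n^4$ words in \cite{AAPP23}, that are far beyond our budget. Communication-efficient parallel broadcast is studied with cryptographic assumptions in \cite{TLP22,GLLY25}.

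Hiding a committee from an adaptive adversary is a known idea. In the YOSO model \cite{YOSO21}, a hidden member speaks only once, whereas ours must keep a large state and speak in every round. The private committees of \cite{ABM+23} serve to read data from a trusted cloud, and Byzantine nodes can pose as their members. Sorting networks are used to hide locations in \cite{GO96,ISW03}.

Several ingredients are borrowed. Committees with few bad ones among them go back to \cite{Bra87}, and trees of committees appear in \cite{KSSV06,KS11}. Verifiable dispersal is studied in \cite{CT05}. We use Rabin's agreement protocol \cite{Rab83}, packed secret sharing \cite{FY92}, batch verification \cite{BGR96}, player elimination \cite{HMP00}, batch opening and randomness extraction \cite{DN07}, and multiplication triples \cite{Bea91} with their verification \cite{KOS16} and extraction \cite{CP17}. Our matching analysis resembles that of \cite{LMSV11}, and Lemma~\ref{lem:test} adapts the proximity test of \cite{AHIV17}. We prove the versions that we need. Apart from Chernoff--Hoeffding bounds, the proof of Theorem~\ref{thm:main} takes just one result from the literature: there are sorting networks on $n$ inputs of depth $O(\log n)$ \cite{AKS83}.

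\section{Preliminaries}

\subsection{The Model}\label{sec:model}

\begin{definition}[\textbf{The \clique{} model}]
The nodes are $[n]=\{1,\dots,n\}$. In each synchronous round, each node may send one \emph{word} of $\Theta(\log n)$ bits to each node. Local memory and computation are unrestricted. Each node has $O(n)$ words of input and of output.
\end{definition}

\begin{definition}[\textbf{The $(\alpha,\beta)$-\bclique{} model}]
The nodes also have private random bits. After the quiet rounds, an unbounded adversary, which knows the algorithm and the inputs, may adaptively \emph{crash} up to $\alpha n$ nodes and \emph{corrupt} up to $\beta n$ nodes.

A crashing node delivers an adversarial subset of its current messages and is silent afterwards. Corrupting a node reveals its entire history, including the quiet rounds, and gives control over it. In each round the adversary first sees the messages sent to corrupted nodes. It may then crash or corrupt further nodes before their messages of that round are delivered. It sees which links are used, but not the memory of uncorrupted nodes or the contents of messages between them.
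\end{definition}

We write $F$ and $B$ for the sets of nodes crashed and corrupted so far. A node outside $F\cup B$ is \emph{healthy}. In a statement about a procedure, such terms refer to the end of the procedure unless we say otherwise.

\begin{definition}[\textbf{Computing with decodability}]
An execution \emph{computes the outputs of $\mathcal A$ with $R$-decodability} if the following holds at its end. When each node $u$ chooses a node $v_u$, then $R$ more rounds suffice for every $u$ that stays healthy to learn the output of $v_u$ in the fault-free execution of $\mathcal A$. The adversary may use its remaining budget during these rounds.
\end{definition}

\emph{With high probability} (w.h.p.) means with probability at least $1-n^{-C}$ for all inputs and adversaries, where the constant $C$ is arbitrary and affects only hidden constants. We assume that $n$ is large, and we fix
\[
\eps=\frac{1-\alpha-3\beta}{10},\qquad t=\lfloor(\beta+\eps)n\rfloor,\qquad \ell=\lfloor\eps n\rfloor,\qquad J=\lceil1/\eps\rceil .
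\]
Then
\begin{equation}\label{eq:budget}
n-|F|\ \ge\ 3t+7\eps n ,
\end{equation}
so there are always at least $2t+7\eps n$ healthy nodes. All our procedures follow a fixed schedule.

\subsection{Codes, Coins and Tests}

Let $\F$ be a field of characteristic $2$ whose size $q$ is a sufficiently large polynomial in $n$. A word fits in a field element, and a field element can be sent in $O(1)$ rounds. We identify the nodes with distinct nonzero elements of $\F$. Let $\Poly_m$ be the space of polynomials in $\F[X]$ of degree less than $m$. To \emph{decode} in $\Poly_m$ is to choose a polynomial in $\Poly_m$ that agrees with as many of the received values as possible.

\begin{lemma}\label{lem:decode}
Let $p\in\Poly_m$. Suppose that $g$ senders $i$ send $p(i)$, that $b$ senders act arbitrarily, and that every other sender $i$ sends $p(i)$ or nothing. If $g-b\ge m$, then decoding returns $p$.
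\end{lemma}
\begin{proof}
Any other polynomial in $\Poly_m$ agrees with at most $m-1+b<g$ received values.
\end{proof}

\begin{lemma}\label{lem:matrix}
For every $a\ge20$ there is a binary $\lfloor a/20\rfloor\times a$ matrix $G_a$ that has full row rank, over $\F_2$ and hence over $\F$, after deleting any set of at most $a/3$ columns.
\end{lemma}
\begin{proof}
In a random binary matrix, some nontrivial sum of rows has weight at most $a/3$ with probability at most $2^{a/20}e^{-a/18}<1$.
\end{proof}

\begin{lemma}[Coins]\label{lem:coins}
After $O(1)$ quiet rounds, the nodes can toss $O(n)$ coins in $\F$, each in $O(1)$ rounds. All healthy nodes obtain the same coin. Each coin is uniform given the adversary's view before the toss and all data held by the nodes at that time, other than the data of this setup.
\end{lemma}
\begin{proof}
Each node picks a uniform polynomial in $\Poly_{t+1}$ and sends its value at $i$ to node $i$. By applying $G_n$ locally, the nodes obtain the values of $\lfloor n/20\rfloor$ polynomials. This is repeated a constant number of times. For a toss, every node sends to all nodes its value of the next polynomial $Q$. They decode $Q$, by \eqref{eq:budget} and Lemma~\ref{lem:decode}, and the coin is $Q(0)$.

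Fix all other randomness. Condition on the polynomials picked by $B$, on the values on $B$ of all picked polynomials, and on the polynomials of earlier tosses. These determine the rest of the execution so far, including the fact that the corrupted set is $B$. Since $|B|\le t\le n/3$, Lemma~\ref{lem:matrix} shows that $Q$ is uniform subject to its values on $B$. Hence $Q(0)$ is uniform.
\end{proof}

A \emph{row} $y$ consists of one entry $y(i)\in\F$ at each node $i$. For a given degree bound $m$, a row \emph{fits on} a set $S$ if it agrees on $S$ with a polynomial in $\Poly_m$. To \emph{challenge} rows $y_0,\dots,y_{2^\lambda-1}$, padded with zero rows if needed, the nodes toss coins $\rho_1,\dots,\rho_\lambda$ and locally form the \emph{combination}
\[
\sum_r \rho_1^{r_1}\cdots\rho_\lambda^{r_\lambda}\,y_r ,
\]
where $r_1,\dots,r_\lambda$ are the bits of $r$. Note that $y_0$ has coefficient $1$. We always have $\lambda=O(\log n)$.

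The adversary can influence the set on which a combination is examined after it has seen the coins. We handle this by making $J$ challenges in succession.

\begin{lemma}[Testing]\label{lem:test}
Consider $J$ successive challenges and sets $[n]\supseteq S_1\supseteq\dots\supseteq S_{J+1}$. Suppose that $S_j$, and the entries on $S_j$ of the rows of challenge $j$, are determined before that challenge. Then w.h.p.\ the following holds. If $|S_{J+1}|\ge m+3\eps n$ and, for every $j$, combination $j$ fits on $S_{j+1}$, then for some $j$ all rows of challenge $j$ fit on $S_{J+1}$.
\end{lemma}
\begin{proof}
Fix a set $S$ with $|S|\ge m+3\eps n$, and call a subset \emph{large} if it omits at most $\eps n$ elements of $S$. Let $u,v$ be lists of equally many rows. Call $\rho\in\F$ \emph{misleading} if, on some large set, all rows of $u+\rho v$ fit but some row of $u$ or $v$ does not. We claim that at most $n$ values are misleading.

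Suppose that at least two are. Then all rows of $u$ and $v$ fit on the intersection $S^*$ of the two large sets. After subtracting polynomials, we may assume that $u$ and $v$ vanish on $S^*$. Let $\rho$ be misleading, with large set $S'$. Since $|S'\cap S^*|\ge m$, all rows of $u+\rho v$ vanish on $S'$. But $u$ and $v$ do not both vanish on $S'$. So some node $i$ satisfies $u(i)+\rho v(i)=0$ and $v(i)\ne0$, and this node determines $\rho$. The claim follows.

A challenge consists of $\lambda$ steps that each replace two lists $u,v$ by $u+\rho v$. Thus, except with probability $\lambda n/q$, all rows fit on every large set on which the combination fits. Apply this to each $S_j$ of size at least $m+3\eps n$, and note that $|S_j\setminus S_{j+1}|\le n/J\le\eps n$ for some $j$.
\end{proof}

\section{Checkpointing in the \bclique}\label{sec:checkpoint}

In \cite{CS25}, a node checkpoints its data by handing out the symbols of a codeword. Here the symbols must form a codeword even if the node is corrupted.

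Let $H=\lceil\log_2 n\rceil$ and $N=2^H$. Take a complete binary tree with $N$ leaves, the first $n$ of which are the nodes. Set $\gamma=\eps/(4(H+1))$ and $D=\lceil3/(\eps^2\gamma)\rceil=O(\log n)$. A vertex of height $h$ has a committee of $D2^h$ \emph{seats}, which we identify with distinct field elements. Each seat is held by a node, and a node may hold several seats. A vertex is \emph{bad} if $F$ holds more than an $\alpha+\eps$ fraction of its seats, or $B$ holds more than a $\beta+\eps$ fraction. Otherwise it is \emph{good}.

\begin{lemma}\label{lem:tree}
The seats can be assigned so that, at every height, each node holds at most $4D$ seats and, for all $F,B$ within the budget, less than a $\gamma$ fraction of the vertices are bad. In particular, the root is always good.
\end{lemma}
\begin{proof}
Assign the seats independently and uniformly. The expected load of a node at one height is below $2D$, so it exceeds $4D$ with probability at most $e^{-2D/3}\le n^{-2}$. For fixed $F,B$, a vertex of height $h$ is bad with probability at most $2\exp(-2\eps^2D2^h)$. Hence at least a $\gamma$ fraction of the $N/2^h$ vertices are bad with probability at most $4^N\exp(-2\eps^2\gamma DN)\le4^Ne^{-6N}$. Take a union bound over the heights, the nodes, and the at most $4^n$ pairs $F,B$.
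\end{proof}

We fix such an assignment, known to all nodes.

\begin{definition}[\textbf{Suspects and reliable nodes}]
Let $L$ be the set of nodes that lie in the subtree of some vertex that is bad or has a bad child. The nodes of $B\cup L$ are \emph{suspects}. A node is \emph{reliable} if it is neither a suspect nor crashed.
\end{definition}

The set of suspects only grows with time. A bad vertex of height $h$ contributes at most $2^{h+1}$ nodes to $L$, so $|L|\le2\gamma N(H+1)\le\eps n$. Thus \emph{there are at most $t$ suspects in the entire execution}.

\begin{lemma}[Checkpointing]\label{lem:checkpoint}
Let $1\le m\le\ell$, and let each node $u$ have a list $\mathbf p_u$ of $M\le\mathrm{poly}(n)$ polynomials in $\Poly_m$. There is a procedure of $O((M+\log n)\log n)$ rounds, deterministic apart from the coins, after which w.h.p.\ there are lists $\hat{\mathbf p}_u\in(\Poly_m)^M$ such that:
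\begin{enumerate}[label=(\arabic*)]
\item Every healthy node $i$ holds $\hat{\mathbf p}_u(i)$ for all $u$.
\item If $u$ is not a suspect, then $\hat{\mathbf p}_u\in\{\mathbf p_u,\mathbf 0\}$. The list is $\mathbf p_u$ if $u$ has not crashed, and it is $\mathbf 0$ if $u$ crashed before the procedure began.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Construction of the algorithm:}
Each node $u$ sends $\mathbf p_u(i)$ to each node $i$. A node that does not receive all $M$ values from $u$ sets all of them to zero. This gives $M$ rows per leaf, with zero rows at the unused leaves.

We then process the heights $0,\dots,H$ in order, and the vertices of one height in parallel. At a vertex with $s$ seats, let $\theta=(\beta+\eps)s$. The following steps are applied to the current rows of all leaves in its subtree.

\begin{enumerate}[label=\roman*.]
\item (\textbf{Test}) For $j=1,\dots,J$, the rows are challenged, and each node $i$ sends its entry $z_j(i)$ of the combination to all seats. A seat \emph{approves} if there are $g_1,\dots,g_J\in\Poly_m$ such that at most $t$ nodes $i$ sent it a value different from $g_j(i)$ for some $j$. Missing values do not count. An approving seat sends $(g_1(i),\dots,g_J(i))$ to each node $i$. Every other seat sends \textsf{reject} to all seats. Node $i$ is \emph{confirmed} if the tuple that it received most often is $(z_1(i),\dots,z_J(i))$.

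\item (\textbf{Agree}) A seat starts with the bit $1$ if it received at most $\theta$ rejections, and with $0$ otherwise. The following is repeated $\Theta(\log n)$ times. Each seat sends its bit to all seats, and then a coin is tossed. A seat that received at most $\theta$ copies of one bit adopts the other bit. Any other seat adopts the first bit of the coin. At the end, the seats send their bits to all nodes, and each node takes the majority.

\item (\textbf{Drop or repair}) If the result is $0$, the nodes set all their entries to zero. Otherwise the rows are split into batches of at most $\lceil\eps s\rceil$. For a batch $y_0,y_1,\dots$, each confirmed node $i$ sends $\sum_r y_r(i)e^r$ to each seat $e$. The seat decodes in $\Poly_m$ and returns to each node $i$ the value of the result at $i$. Node $i$ decodes the answers of the seats in $\Poly_{\lceil\eps s\rceil}$, and takes the coefficients as its new entries.
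\end{enumerate}

\noindent\textbf{Correctness at one vertex:}
We show that w.h.p.\ the following holds at every vertex that is good at the end of its processing.
\begin{enumerate}[label=(\alph*)]
\item The new rows fit on the healthy nodes. Either they are all zero, or at most $t$ healthy nodes changed any entry.
\item If the old rows fit on the nodes that were healthy at the start, then no healthy node changes any entry.
\end{enumerate}
Such a vertex has at most $\theta$ corrupted seats and at least $(1-\alpha-\beta-2\eps)s=2\theta+6\eps s$ healthy ones.

In each iteration of step ii, before the toss, some bit $b$ has been sent by more than $\theta$ seats that are still healthy. No seat following the protocol adopts $1-b$ by the first rule, so with probability at least $1/2$ all of them adopt $b$. Once they hold a common bit, only corrupted seats send the other bit, and the common bit persists. Hence w.h.p.\ all healthy nodes obtain the same result, and it is the initial bit of some seat that was healthy at the start of step ii.

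If the result is $0$, then (a) holds. Suppose that it is $1$. Then at most $\theta$ healthy seats rejected, so more than $\theta$ of them approved. Let $U_j$ be the set of nodes that are healthy once $z_j$ has been sent. Since $|U_j|\ge2t+m$, at most one polynomial in $\Poly_m$ differs from $z_j$ on at most $t$ nodes of $U_j$. Every seat that approves according to the protocol must use this polynomial as $g_j$. Therefore a node following the protocol is confirmed exactly if it lies in
\[
S=\{i\in U_J : z_j(i)=g_j(i)\text{ for all }j\}.
\]
The set $S$ contains all but at most $t$ of the healthy nodes, and thus at least $t+7\eps n$ of them.

We apply Lemma~\ref{lem:test}. Let $S_1$ be the set of nodes healthy at the start. Let $S_{j+1}$ consist of the nodes of $S_j\cap U_j$ at which $z_j$ agrees with the unique polynomial just described, and let it be empty if there is no such polynomial. This set is determined before challenge $j+1$, and in our case $S_{J+1}=S$. So each row $y_r$ agrees on $S$ with some $f_r\in\Poly_m$.

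In step iii, seat $e$ receives correct values of $\sum_r f_r(X)e^r$ from at least $t+7\eps n$ nodes, and wrong values from at most $t$. By Lemma~\ref{lem:decode} it decodes correctly. By the same lemma, node $i$ decodes $\sum_r f_r(i)X^r$ from the answers. Its new entries are $f_r(i)$, which proves (a).

Under the hypothesis of (b), only corrupted nodes send wrong test values. Hence only corrupted seats reject, and the result is $1$. The $f_r$ agree with the old polynomials on $S$, so they are equal to them. This proves (b).

\medskip\noindent\textbf{Correctness of the procedure:}
Item (1) is (a) at the root. For item (2), let $u$ not be a suspect, so that its leaf is good. If $u$ has not crashed, or crashed before the start, then (b) applies at the leaf. Otherwise each healthy node $i$ starts with $\mathbf p_u(i)$ or $\mathbf 0$. By (a), the list obtained at the leaf is zero or agrees with the initial vectors of at least $2m$ nodes, so it is $\mathbf p_u$ or $\mathbf 0$. Every proper ancestor of $u$ is good and has two good children. By (a) for the children and (b) for the ancestor, the list never changes again.

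\medskip\noindent\textbf{Complexity:}
A node holds at most $4D=O(\log n)$ seats per height. Step i thus takes $O(\log n)$ rounds. An iteration of step ii puts $O(\log n)$ bits on each link and takes $O(1)$ rounds. Step iii has at most $M/(\eps D)+1$ batches per vertex and takes $O(M+D)$ rounds. There are $H+1$ heights.
\end{proof}

With $m=1$, all healthy nodes obtain the same values. This lets all nodes \emph{broadcast} $O(1)$ words each in $O(\log^2n)$ rounds, with the guarantee of item (2). We encode messages by nonzero lists, and call a node \emph{silent} in a broadcast if its resulting list is zero.

\section{Secret Registers in the \bclique}\label{sec:registers}

Let $d$ be the least multiple of $\ell$ with $d\ge t+\ell$, so that $d<t+2\ell$. The \emph{margin} of a set of nodes is its number of reliable nodes minus its number of suspects. Margins never increase with time. By \eqref{eq:budget}, the margin of $[n]$ is always at least $t+7\eps n$. This section proves correctness, and secrecy is treated in Lemma~\ref{lem:secrecy}.

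\subsection{Verified Dealing}

\begin{lemma}[Dealing]\label{lem:deal}
Let each node have $M\le\mathrm{poly}(n)$ polynomials in $\Poly_d$. In $O(M+\log^3n)$ rounds, w.h.p.\ the healthy nodes agree on a set $A$ such that:
\begin{enumerate}[label=(\arabic*)]
\item The margin of $[n]\setminus A$ is at most $\eps n$. Consequently, the margin of $A$ is at least $t+6\eps n$ at all later times.
\item For every $u\in A$ there are $M$ polynomials in $\Poly_d$ whose values at $i$ are held by every reliable $i\in A$. If $u$ is not a suspect, these are its own polynomials.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Construction of the algorithm:}
Each node $u$ picks $J$ further uniform polynomials in $\Poly_d$, its \emph{masks}. It sends the values of all its $M+J$ polynomials at $i$ to node $i$, and missing values are set to zero. Let $A=[n]$, $\eta=\eps/(2J)$ and $\kappa=\lceil3/\eta\rceil$. Phase $j=1,\dots,J$ is as follows.

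\begin{enumerate}[label=\roman*.]
\item (\textbf{Find conflicts}) For each $u$, the nodes challenge its $M$ rows, together with its $j$-th mask as row $0$. Node $u$ computes the same combination $g_u\in\Poly_d$ of its polynomials. It splits the coefficients of $g_u$ into $d/\ell$ polynomials in $\Poly_\ell$ and checkpoints them. Every healthy node $i$ thereby learns $\hat g_u(i)$ for a common $\hat g_u\in\Poly_d$. Let $K_i$ be the set of nodes $u$ for which $\hat g_u(i)$ differs from the entry of $i$ in the combination.

\item (\textbf{Remove pairs}) The following is repeated $I=2\lceil\log_2n\rceil$ times. Each $i\in A$ broadcasts $\kappa$ independent uniform samples from $K_i\cap A$, or \textsf{none} if this set is empty. Silent nodes are removed from $A$. Two distinct remaining nodes are adjacent if one of them named the other. The nodes of the lexicographically first maximal matching of this graph are removed from $A$.

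\item (\textbf{Withdraw}) Each $i\in A$ broadcasts whether $K_i\cap A$ is empty. All nodes whose broadcast does not say that it is empty are removed.
\end{enumerate}
There are $O(\log n)$ checkpoints of $O(1)$ polynomials per node, which gives the round complexity.

\medskip\noindent\textbf{Correctness:}
A silent node is not reliable. Suppose that $i$ and $u$ are neither suspects nor silent in an iteration of step ii. Then both were reliable throughout step i, so $u\notin K_i$, and the broadcast of $i$ does not name $u$. Thus every matched pair contains a suspect, and the nodes removed in step ii have margin at most $0$.

Consider an iteration that shrinks $A$ to $A'$. Call a reliable node $i\in A'$ \emph{stuck} if $|K_i\cap A'|>|K_i\cap A|/2$. By maximality of the matching, and since $i\notin K_i$, none of its samples lies in $A'$. For a fixed $A'$ and a fixed set of at least $\eta n$ nodes satisfying this inequality, all their samples miss $A'$ with probability at most $2^{-\kappa\eta n}\le2^{-3n}$. By a union bound over $4^n$ pairs of sets, fewer than $\eta n$ nodes are stuck, except with probability $2^{-n}$.

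A set that stays nonempty is halved at most $\log_2n$ times. So a reliable node that is removed in step iii was stuck in at least $I/2$ iterations. There are at most $2\eta n=\eps n/J$ such nodes per phase, which proves item (1).

For item (2), let $S_1$ be the set of reliable nodes before the first phase, and let $S_{j+1}$ be the set of reliable nodes of $A$ after phase $j$. If $u$ is never removed, then in phase $j$ we have $u\notin K_i$ for all $i\in S_{j+1}$, so the combination of $u$ fits on $S_{j+1}$. Also $|S_{J+1}|\ge t+6\eps n\ge d+3\eps n$. By Lemma~\ref{lem:test}, the $M$ rows of $u$ fit on $S_{J+1}$. Finally, a non-suspect $u\in A$ was never silent, so it sent all its values correctly.
\end{proof}

\subsection{Operations on Registers}\label{sec:ops}

We invoke Lemma~\ref{lem:deal} once, and $A$ now denotes its final set. Fix an irreducible $Z\in\F[X]$ of degree $\ell$. It has no root in $\F$, and $\K=\F[X]/(Z)$ is a field, which we identify with $\Poly_\ell$ as a vector space.

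\begin{definition}[\textbf{Registers}]
A \emph{register} is a polynomial $p\in\Poly_{d+\ell}$ such that every reliable $i\in A$ holds $p(i)$. Its \emph{content} is $\bar p=p\bmod Z\in\K$. It is \emph{plain} if $p\in\Poly_\ell$. A \emph{bit} is a register with content $0$ or $1$. A \emph{triple} consists of registers $x,y\in\Poly_d$ and $z$ with $\bar z=\bar x\bar y$.
\end{definition}

Lemma~\ref{lem:prep} below supplies bits, triples, and random registers in $\Poly_d$ that we call \emph{pads}. Each pad and each triple is used once. The margin of $A$ is at least $d+\ell$, so all decodings in the following operations succeed by Lemma~\ref{lem:decode}.

\begin{itemize}
\item (\textbf{Local operations}) Without communication, the nodes can create a register holding a known polynomial, take $\F$-linear combinations of registers, and multiply a plain register by a register in $\Poly_d$.

\item (\textbf{Transpose and map}) Given registers $p_0,\dots,p_{\ell-1}$, each $i\in A$ sends $\sum_rp_r(i)j^r$ to each $j\in A$, which decodes $P_j=\sum_rp_r(X)j^r$. If the $p_r$ are plain, with coefficient matrix $(p_{r,e})$, then the coefficient of $X^e$ in $P_j$ is $\sum_rp_{r,e}j^r$. So the nodes now hold $\ell$ plain registers with the transposed coefficient matrix. Alternatively, let $\Lambda:\Poly_{d+\ell}\to\Poly_\ell$ be a known linear map. Node $j$ sends $(\Lambda P_j)(i)=\sum_r(\Lambda p_r)(i)j^r$ to each $i\in A$. By decoding, node $i$ obtains its values of the registers $\Lambda p_r$.

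\item (\textbf{Open and deliver}) Both operations first replace a register $p$ by $p+ZR$, for a fresh pad $R$. To \emph{open} it, the nodes apply the map that reduces modulo $Z$, and obtain the plain register $\bar p$. To \emph{deliver} it to a node $u\in[n]$, the nodes of $A$ send their values to $u$, which decodes and learns $\bar p$.

\item (\textbf{Multiply}) Given registers $p,p'$ and a triple $(x,y,z)$, open $p-x$ and $p'-y$ to get plain registers $e,e'$. The register $ee'+ey+e'x+z$ has content $\bar p\,\bar p'$.
\end{itemize}

Since $\ell=\Theta(n)$, any $Mn$ parallel openings or multiplications take $O(M)$ rounds, for $M\ge1$. So do $M$ deliveries to each node.

\begin{lemma}[Preprocessing]\label{lem:prep}
For $M\le\mathrm{poly}(n)$, the nodes can w.h.p.\ produce the set $A$ together with $Mn$ pads, $Mn$ bits and $Mn$ triples in $O(M+\log^3n)$ rounds.
\end{lemma}

\begin{proof}
Each node uses Lemma~\ref{lem:deal} to deal $\Theta(M)$ items of each of three kinds:
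\begin{itemize}
\item a uniform polynomial in $\Poly_d$;
\item a \emph{triple candidate} $(x,y,z,x',z')$, with $\bar x,\bar y,\bar x'$ uniform, $\bar z=\bar x\bar y$ and $\bar z'=\bar x'\bar y$;
\item a \emph{bit candidate}, which has the same form except that $x=y=z$ is a single polynomial whose content is uniform in $\{0,1\}$.
\end{itemize}
Given the contents, the polynomials are independent and uniform in $\Poly_d$. A \emph{group} consists of the items with the same index, one from each dealer in $A$. Let $a=|A|=\Omega(n)$ and $a'=\lceil a/2\rceil$.

\begin{enumerate}[label=\roman*.]
\item (\textbf{Pads}) Apply $G_a$ to each group of the first kind.

\item (\textbf{Check}) Toss a coin $\rho$. For each candidate, open $\rho x+x'$ to get $e$. Then open $ey-\rho z-z'$ to get the plain register
\[
v=\rho(\bar x\bar y-\bar z)+(\bar x'\bar y-\bar z').
\]
Toss another coin $\rho'$ and map $v$ to the constant polynomial $v(\rho')$, which each reliable node of $A$ can read. If it is nonzero, replace the candidate by zeros. A candidate with $\bar z\ne\bar x\bar y$ survives with probability at most $\ell/q$. So w.h.p.\ all candidates now satisfy $\bar z=\bar x\bar y$. For a bit candidate this says $\bar x^2=\bar x$ in the field $\K$, so $x$ is a bit.

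\item (\textbf{Bits}) Apply $G_a$ to each group of these bits. The results are bits, as the characteristic is $2$.

\item (\textbf{Triples}) For a group of triple candidates $(x_u,y_u,z_u)$, consider the first $2a'-1$ dealers $u\in A$. Let $P,Q$ be the polynomials over $\K$ of degree less than $a'$ with $P(u)=\bar x_u$ and $Q(u)=\bar y_u$ for the first $a'$ of them. By interpolation, a register in $\Poly_d$ for the value of $P$ or $Q$ at any point of $\F$ is a local linear combination. For each of the other $a'-1$ dealers $u$, multiply $P(u)$ by $Q(u)$ using the triple of $u$. The nodes now have registers for $2a'-1$ values of $PQ$, so they can interpolate $PQ$ too. For $\ell$ fixed points $\xi\in\F\setminus[n]$, output the triples with contents $(P(\xi),Q(\xi),P(\xi)Q(\xi))$.
\end{enumerate}
Each group yields $\Omega(n)$ outputs and costs $O(1)$ rounds. Steps ii and iv consume $O(1)$ pads per candidate, which we cover by dealing a constant factor more items of the first kind.
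\end{proof}

\section{\clique{} Algorithms as \bclique{} Algorithms}\label{sec:main}

\ThmMain*

\subsection{Construction of the Algorithm}

A list of $O(n)$ words is stored as the coefficients of $w=O(1)$ plain registers, where $w\ell\ge n$. We name the lists of the fault-free execution of $\mathcal A$ as follows. The list $\inl_0(v)$ consists of the identifier $v$ and its input, and for $r\ge1$ the list $\inl_r(v)$ consists of the messages that $v$ receives in round $r$. The list $\outl_r(v)$ consists of the messages that $v$ sends in round $r+1$, or of its output if $r=T$. Thus $\outl_r(v)$ is a function of $\inl_0(v),\dots,\inl_r(v)$.

In the quiet rounds, each node $v$ stores $\inl_0(v)$ by sending the values of the corresponding polynomials to all nodes. If $T>n/\log^2n$, then every node decodes all inputs in $O(n)$ rounds and computes all outputs by itself. So assume that $T\le n/\log^2n$. The algorithm below then has $O(n)$ rounds, and Lemma~\ref{lem:coins} provides enough coins. Let $k=\Theta(\log n)$, with a large enough constant.

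\begin{enumerate}
\item (\textbf{Preprocessing}) Run Lemma~\ref{lem:prep} with $M=\Theta(T\log^2n+\log^3n)$.

\item (\textbf{Choosing the replicas}) Take $k$ copies of a sorting network of depth $O(\log n)$. In each copy, give each position $v\in[n]$ a \emph{key} of $\Theta(\log n)$ fresh bit registers, and sort the keys. Each comparator is evaluated by a Boolean circuit of size $O(\log n)$, using additions and multiplications of registers. For each comparator, keep the bit register $b$ that says whether it swapped.

Let $\pi_c(v)$ be the final position of the key of $v$ in copy $c$. Node $\pi_c(v)$ is the $c$-th \emph{replica} of $v$, and $v$ is the $c$-th \emph{label} of that node. Registers can now be moved through a network in either direction: a comparator maps contents $(x,y)$ to $(x+\bar b(y-x),\,y-\bar b(y-x))$, using one multiplication.

\item For $r=0,\dots,T$, starting with the stored lists $\inl_r(v)$:
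\begin{enumerate}[label=\roman*.]
\item (\textbf{Download}) Move the $n$ lists forward through each of the $k$ networks. Deliver the registers that arrive at position $j$ to node $j$.

\item (\textbf{Computation}) For each of its labels $v$, node $j$ computes $\outl_r(v)$ from the lists that it has received so far.

\item (\textbf{Upload}) Node $j$ now has $kw$ elements $y\in\K$. For each of them, deliver a fresh pad $R$ to $j$, and let $j$ checkpoint $y-\bar R\in\Poly_\ell$. Adding $R$ to the result gives the uploaded register.

\item (\textbf{Roll call}) Every node broadcasts \textsf{alive}. A node that is silent in this or an earlier roll call is \emph{retired}. Append to each uploaded list a \emph{flag} register equal to $1$. For each retired node, replace its lists and flags by zeros.

\item (\textbf{Vote}) Move the lists and flags backward through their networks, and open them. Position $v$ now has $k$ plain lists. Their flags are constant polynomials, so the nodes of $A$ can read them. For each of the $w$ registers, each node of $A$ keeps the most frequent of its values among the lists with flag $1$. The result is taken as $\outl_r(v)$.

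\item (\textbf{Communication}) If $r<T$, pad the matrix with rows $\outl_r(v)$ to size $w\ell\times w\ell$, and transpose it one $\ell\times\ell$ block at a time. This gives the lists $\inl_{r+1}(v)$.
\end{enumerate}
\end{enumerate}

\subsection{The Replicas Stay Hidden}

From the moment the keys are chosen, call a node \emph{exposed} if it is a suspect or is retired. An exposed node is \emph{harmful} if it is a suspect at the moment when it first becomes exposed. There are at most $t$ harmful nodes. Since a retired node is crashed or a suspect, there are at most $(\alpha+\beta+\eps)n$ exposed nodes. The invariant that we need is
\begin{equation}\label{eq:majority}
\bigl|\{c:\pi_c(v)\text{ is not exposed}\}\bigr|\ >\ \bigl|\{c:\pi_c(v)\text{ is harmful}\}\bigr|\qquad\text{for all }v\in[n].
\end{equation}
We say that the execution \emph{fails} when a guarantee of Lemma~\ref{lem:checkpoint} or~\ref{lem:deal} is violated, a candidate with $\bar z\ne\bar x\bar y$ survives its check, two keys in one network are equal, or \eqref{eq:majority} is violated.

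\begin{lemma}\label{lem:votes}
Until the execution fails, every vote produces the correct list.
\end{lemma}
\begin{proof}
Use induction on $r$. A node that is not exposed at the vote was not silent in the preceding roll call. By Lemma~\ref{lem:checkpoint} it was reliable throughout steps i--iii of all iterations so far. So it uploaded correct lists, and its flags are $1$. An exposed node that is not harmful is retired, and its flags are $0$. By \eqref{eq:majority}, a strict majority of the lists with flag $1$ at position $v$ are equal to $\outl_r(v)$. Hence every reliable node of $A$ keeps the correct values.
\end{proof}

Fix the inputs and the random bits of the adversary. We describe everything that the adversary knows, and somewhat more, by a record.

\begin{definition}[\textbf{The record}]
For sets of nodes $Y$ and $E$, the \emph{$(Y,E)$-record} has the following entries, in chronological order.
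\begin{enumerate}[label=(R\arabic*)]
\item At the start: all polynomials of Lemma~\ref{lem:coins}, all random bits of the nodes of $Y$, and the values on $Y$ of all polynomials, including masks, that the other nodes pick for Lemma~\ref{lem:deal}.
\item When a checkpoint or broadcast begins: the inputs to it of the healthy nodes outside $Y$.
\item When an opening begins, or a delivery to a node of $Y$: the polynomial $p+ZR$.
\item When the keys are chosen: whether the keys in each network are distinct, and then the labels of the nodes of $E$.
\end{enumerate}
\emph{The record} at a given moment consists of the current sets $Y$ of suspects and $E$ of exposed nodes, together with the $(Y,E)$-record up to that moment.
\end{definition}

\begin{lemma}[Secrecy]\label{lem:secrecy}
At any moment before a failure, the record determines the adversary's view and the outcome of every broadcast so far. Once the keys are chosen, conditioned on the record, $\pi_1,\dots,\pi_k$ are independent and uniform subject to the labels of the exposed nodes.
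\end{lemma}

\begin{proof}
\textbf{Removing adaptivity.}
Fix sets $Y,E$. Consider the execution for as long as it has not failed, all suspects lie in $Y$, and all exposed nodes lie in $E$. By induction on time, the $(Y,E)$-record determines
\begin{itemize}
\item the histories of the nodes of $Y$, and hence the view and the actions of the adversary;
\item all messages in checkpoints, and hence $A$ and the set of retired nodes;
\item the polynomials that Lemma~\ref{lem:deal} attributes to dealers in $Y\cap A$, since they are defined by the values that these dealers sent;
\item all plain registers, and the values on $Y$ of all registers.
\end{itemize}
To see this, consider the messages sent by nodes outside $Y$. The values that they send to $Y$ in the quiet rounds and in dealing, and their messages in coin tosses, follow from the inputs and (R1). Checkpoints are deterministic given (R2), the coins, and the actions of $Y$ and the adversary. Their messages in maps, transpositions and deliveries to $Y$ are functions of plain registers and of the polynomials in (R3). Finally, every register is obtained from dealt and plain registers by local operations.

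The record therefore also determines the suspects, the exposed nodes, and whether a failure occurs. Here we use that, when the checkpoints succeed, only dealers in $Y$ can have inconsistent rows or wrong candidates.

Now fix a possible value of the record, with sets $Y,E$, at a moment before any failure. This value occurs if and only if the $(Y,E)$-record, for these \emph{fixed} sets, begins with the given entries. So we may condition on the entries one at a time. We repeatedly use the following fact: if the conditional distribution of an entry is the same for all values of some variables, then conditioning on the entry leaves their distribution unchanged.

We have $|Y|\le t$. Writing $t'=|A\cap Y|$, the bound on the margin of $A$ gives $a\ge2t'+t+6\eps n$. Hence
\begin{equation}\label{eq:fewsuspects}
t'\le a/3\qquad\text{and}\qquad t'\le a'-\ell .
\end{equation}

\medskip\noindent\textbf{Dealing.}
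Since $d\ge|Y|+\ell$ and $Z$ has no root in $\F$, the map $p\mapsto(p|_Y,\bar p)$ from $\Poly_d$ to $\F^Y\times\K$ is onto. So (R1) is independent of the contents picked by nodes outside $Y$. For $u\notin Y$, each combination $g_u$ contains a fresh mask with coefficient $1$. It is thus uniform subject to its known values on $Y$, whatever the other polynomials of $u$ are. The sets $K_i$ are determined by the record: for $u\in Y$ it determines the values that $u$ sent, and for $u\notin Y$ the entry of $i$ in the combination is $g_u(i)$.

The last statement needs a convention for a dealer $u\notin Y$ that crashes. A node that misses any of the values dealt by $u$ sets \emph{all} of them to zero, and $g_u$ is written in the record even if $u$ has crashed. The entry of $i$ is then $g_u(i)$ or $0$, as determined by the adversary's actions. Lemma~\ref{lem:deal} is unaffected by this convention.

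The broadcasts in Lemma~\ref{lem:deal} depend only on $A$, the sets $K_i$ and fresh random bits. So after dealing, the items of the nodes outside $Y$ have their original distribution, conditioned only on their values on $Y$. By \eqref{eq:fewsuspects} and Lemma~\ref{lem:matrix}, the pads are then uniform in $\Poly_d$ subject to their values on $Y$. They are independent of each other and of the candidates. In particular, their contents are uniform.

\medskip\noindent\textbf{Openings reveal only contents.}
Consider an entry $p+ZR$ of type (R3). Write $p=\bar p+Zp'$ with $p'\in\Poly_d$, so that the entry is $\bar p+Z(p'+R)$. Given the record so far and all variables other than $R$, the polynomial $p'+R$ is uniform subject to its values on $Y$. These values are determined by $\bar p$ and the record. The pad $R$ is never used again. Hence conditioning on the entry has the same effect on all other registers as conditioning on $\bar p$. From now on we only track contents.

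\medskip\noindent\textbf{Bits and triples.}
The check of a candidate of a dealer outside $Y$ reveals $\rho\bar x+\bar x'$ and $0$. These are independent of $(\bar x,\bar y)$, and $x',z'$ are not used again. The candidates of dealers in $Y$ are determined by the record. By Lemma~\ref{lem:matrix}, the output bits have independent uniform contents.

In the extraction of triples, $P$ and $Q$ start out independent and uniform subject to their values at those of the first $a'$ dealers that lie in $Y$. For each remaining dealer $u$, the values $P(u)-\bar x_u$ and $Q(u)-\bar y_u$ are revealed. For $u\notin Y$ they are independent of $P,Q$, and for $u\in Y$ they fix one more value of each. In total at most $t'\le a'-\ell$ values of each polynomial are fixed. So the $\ell$ output pairs $(P(\xi),Q(\xi))$ are independent and uniform.

Different groups are independent. Thus, after preprocessing, the contents of the unused pads, of the bits, and of the first two registers of the triples are mutually independent and uniform.

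\medskip\noindent\textbf{The simulation.}
Conditioned on distinct keys, the permutations are independent and uniform, and (R4) conditions them on the labels of $E$. We check that no later entry changes their distribution, or that of the unused pads and triples. By Lemma~\ref{lem:votes}, the stored lists are those of the fault-free execution, which are fixed. Note that now $Y\subseteq E$.
\begin{itemize}
\item A multiplication reveals two contents masked by a fresh triple, so they are uniform.
\item A download by $j\in Y$ reveals $\inl_r(v)$ for a label $v$ of $j$, which is already known.
\item A pad delivered to $j\in Y$ has a fresh uniform content. After the checkpoint, the contents of the registers uploaded by $j$ are determined by the record.
\item A node $j\notin Y$ checkpoints $y-\bar R$, which is uniform. The only further use of $R$ is in the uploaded register, which either has content $y$ or is discarded in the roll call.
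\item The inputs to a roll call are constant.
\item A vote reveals, for each $c$ and $v$, the $c$-th list and flag of node $\pi_c(v)$. The record says whether this node lies in $E$. If it does not, the value is $(\outl_r(v),1)$, regardless of which node it is. If it does, the record says which node it is. The value is then zero if the node is retired. Otherwise it is known from the third item if the node lies in $Y$, and it is $(\outl_r(v),1)$ if it does not.
\end{itemize}
Each revealed value is thus either determined by the earlier record, or uniform and independent of the permutations and of the unused pads and triples.
\end{proof}

\subsection{Correctness and Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Correctness:}
By Lemmas~\ref{lem:checkpoint}, \ref{lem:deal} and~\ref{lem:prep}, and by the length of the keys, w.h.p.\ the first failure, if there is one, is a violation of \eqref{eq:majority}. We bound the probability of such a violation.

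List the nodes in the order of their exposure, breaking ties by identifier. Nodes become exposed when the keys are chosen, when the adversary crashes or corrupts a node, or when a roll call ends. In each case, the record just before the exposure determines the newly exposed nodes, which of them are harmful, and the earlier part of the list with its labels. By Lemma~\ref{lem:secrecy}, the labels are therefore drawn without replacement: given the list so far and whether the next node is harmful, its $k$ labels are independent, and each is uniform among the unused labels of its copy. After the first failure, or the end of the execution, complete the list artificially with nodes that are not harmful, drawing their labels by the same rule.

Fix $v$, and let $u_p$ be the number of copies in which $v$ is not the label of any of the first $p$ nodes. Then $u_p$ is binomial with parameters $k$ and $1-p/n$. Except with probability $2n\exp(-2\eps^4k)$, we have
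\begin{equation}\label{eq:urn}
|u_p-k(1-p/n)|\le\eps^2k\qquad\text{for all }p .
\end{equation}
The number $p$ of truly exposed nodes always satisfies $1-p/n\ge1-\alpha-\beta-\eps=2\beta+9\eps$. So \eqref{eq:urn} implies that the left side of \eqref{eq:majority} is at least $(2\beta+8\eps)k$.

Suppose that node $p+1$ is harmful and that $u_p$ satisfies the bound in \eqref{eq:urn}. Given the past, the number of its labels that equal $v$ is binomial with mean $u_p/(n-p)\le(1+\eps)k/n$. Let $W$ be the sum of these numbers over the at most $t$ such nodes. Their conditional means always sum to at most $\mu=(\beta+2\eps)k$. Multiplying the conditional moment generating functions gives $\mathbb E[e^{\tau W}]\le\exp((e^\tau-1)\mu)$ for all $\tau>0$. Hence the Chernoff bound applies, and
\[
\Pr[W\ge\mu+\eps k]\le\exp(-\eps^2k/3).
\]
Outside these two events, the right side of \eqref{eq:majority} is less than $(\beta+3\eps)k$. A union bound over $v$ shows that w.h.p.\ the execution never fails. By Lemma~\ref{lem:votes}, it ends with all outputs of $\mathcal A$ stored in plain registers.

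\medskip\noindent\textbf{Decodability:}
A node $u$ sends $v_u$ to the nodes of $A$, and they reply with their values of the $w$ registers of $\outl_T(v_u)$. The margin of $A$ stays above $\ell$, so $u$ decodes correctly. This takes $O(1)$ rounds.

\medskip\noindent\textbf{Complexity:}
Step 2 has $O(\log n)$ layers. Each consists of $O(\log n)$ successive batches of $O(kn)$ multiplications, so the step takes $O(\log^3n)$ rounds. An iteration of Step 3 has $O(\log n)$ batches of $O(kn)$ multiplications, one checkpoint of $kw$ polynomials per node, one broadcast, $O(k)$ deliveries per node, $O(kn)$ openings and $O(1)$ transpositions. It takes $O(\log^2n)$ rounds. In total, $O(n(T\log^2n+\log^3n))$ pads, bits and triples are used, and Step 1 produces them in $O(T\log^2n+\log^3n)$ rounds.
\end{proof}

\section{Application: Matrix Multiplication and Distances}

\CorApps*

\begin{proof}
Without faults, \cite{CKK+19} gives deterministic algorithms with $O(n^{1-2/\omega+\delta/2})$ rounds for ring matrix multiplication, $O(n^{1/3})$ rounds for semi-ring matrix multiplication, and $\tilde O(n^{1/3})$ rounds for weighted all-pairs shortest paths. A deterministic $\tilde O(n^{1/6})$-round algorithm for weighted undirected single-source shortest paths is given in \cite{CDKL21}. In each case a node has $O(n)$ words of input and of output, so Theorem~\ref{thm:main} applies.
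\end{proof}

For comparison, the algorithm of \cite{CS25} matches the fault-free complexity of ring matrix multiplication, up to a logarithmic factor, when there are $O(n^{1-2/\omega})$ crashes. With linearly many crashes, the general bound of \cite{FG26} is the square of each of the above complexities, up to polylogarithmic factors.

\end{document}
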